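# Complete characterization of the elasto-plastic response of polygonal packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all incremental constitutive relations that two-dimensional packings of convex polygons with elastic-frictional contacts can have at small deformations. For every positive friction coefficient, they are exactly the sums of a symmetric positive definite elastic compliance and a continuous, positively homogeneous, piecewise linear plastic response. The single non-associated flow rule is a special case. There are packings whose elastic regime is exactly one point along a whole stretch of monotonic loading. We also treat the load history. Every continuous rate-independent law is reproduced, to any accuracy, on small stress paths of bounded length. The results are proved by constructing the packings.

## I. INTRODUCTION

Constitutive theories of soils start from a postulated form of the stress-strain relation. Classical plasticity assumes a smooth yield surface [1]. Other theories use several plastic mechanisms [2], or an incrementally non-linear relation [3,4]. Discrete models [5] allow these postulates to be tested with small stress probes [6].

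Alonso-Marroquin, Herrmann and Luding [7] probed simulated packings of polygons. They found an anisotropic elastic response, and a plastic response close to

$$d\epsilon^p=\frac{\langle\phi\cdot d\sigma\rangle}{h}\,\psi ,\qquad \langle z\rangle=\max(z,0),\tag{1}$$

with different yield and flow directions $\phi$ and $\psi$. Their load-unload-reload tests did not reveal a purely elastic regime.

Later simulations required more general laws. Froiio and Roux [8] used three mechanisms when the principal axes rotate. Tamagnini et al. [9], and Kuhn and Daouadji [10], detected irreversible strain in every direction. As noted in [10], this only shows that an elastic domain, if there is one, is smaller than the probe. Kuhn [11], following Maier [12], wrote the incremental problem of a packing as a linear complementarity problem and classified its pathologies. These works leave open which constitutive relations the contact laws allow.

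For linear elasticity, the analogous question has been answered for composites [13,14] and for spring networks [15]. Mechanical hysterons with designed interactions have also been built [16]. We know of no such characterization for the irreversible response of a granular material.

Here we give one for polygonal packings. We show that every complementarity problem occurs in some cohesionless packing, and we deduce the exact class of incremental relations and an approximation theorem for history-dependent laws. The samples are designed rather than random. The results therefore say what follows from the contact laws, not what is typical of a given preparation.

The model is defined in Sec. II and the samples are constructed in Sec. III. The incremental relations are characterized in Sec. IV. Section V deals with the load history, and Sec. VI contains the conclusions.

## II. MODEL

The grains are rigid convex polygons. At each contact a vertex of one grain touches an edge of another, with normal $\hat n$ and tangent $\hat t$. For such contacts the overlap law of [7] is linear, since the overlap area divided by the contact length is half the penetration depth.

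We collect the contact forces $(f_n,f_t)$ in a vector $f$, and the grain displacements and rotations in $u$. Then

$$df=K(D\,du-d\hat s),\qquad f_n>0,\qquad |f_t|\le\mu f_n .\tag{2}$$

Here $D$ gives the relative displacements at the contacts, $K$ is diagonal with entries $k_n$ and $k_t$, and $d\hat s$ has components $(0,ds)$. A contact is *critical* if $|f_t|=\mu f_n$. Only critical contacts slip, and $f_t\,ds\ge0$.

The load is applied by a polygonal membrane whose nodes are grain vertices. A segment with outward normal $\nu$, of modulus equal to its length, receives the force $-\sigma\nu$, half at each end. Compression is positive. Stress and strain are written as work-conjugate vectors in $\mathbb R^3$, the first two stress components being the pressure $p$ and the shear stress $q$. If $B\sigma$ denotes the membrane loads and $A$ the enclosed area, equilibrium and strain are given by

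$$D^Tf=B\sigma,\qquad A\,d\epsilon=B^Tdu .\tag{3}$$

The evolution is quasi-static and the geometry is fixed. This is the limit of small overlaps. Our samples do not depend on the magnitude of the confining stress, which can be taken as small as desired.

A *state* is a set of forces in equilibrium that satisfies the inequalities in Eq. (2). We consider *rigid* packings, in which $Du=0$ only for the overall rigid motions. We also assume that $B$ is injective, as it is when the membrane nodes belong to different grains.

Let $H^+$ be the pseudo-inverse of $H=D^TKD$. Eliminating $du$ leads to

$$df=L\,d\sigma-W\,d\hat s,\qquad d\epsilon=C\,d\sigma+L^Td\hat s/A,\tag{4}$$

where $L=KDH^+B$, $W=K-KDH^+D^TK$ and $C=B^TH^+B/A$. The compliance $C$ is symmetric and positive definite. Equivalently, $df$ minimizes $\frac12df\cdot K^{-1}df+df\cdot d\hat s$ subject to $D^Tdf=B\,d\sigma$.

The last term of $d\epsilon$ is the plastic strain. It equals the residual strain of a load-unload probe whenever the unloading is elastic.

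Suppose that only $m$ *marked* contacts can slip, and orient their tangents so that they do so with $f_t=\mu f_n$. Let $N$ and $T$ be the $m\times3$ matrices formed by their normal and tangential rows of $L$. Let $W_{nn}$, $W_{nt}$ and $W_{tt}$ be the corresponding blocks of $W$. The *margins* $w=\mu f_n-f_t\ge0$ and the plastic strain obey

$$dw=M\,ds-Y\,d\sigma,\qquad d\epsilon^p=T^Tds/A,\tag{5}$$

with $Y=T-\mu N$ and $M=W_{tt}-\mu W_{nt}$.

From now on we fix any $\mu>0$, any ratio $k_t/k_n>0$, and any positive definite stress $\sigma_0$.

## III. CONSTRUCTION OF THE SAMPLES

**Result 1.** *Let $C$ be symmetric positive definite, and let $T$, $Y$ and $M$ be arbitrary real matrices of the sizes above. For every sufficiently large $k_n$ there is a rigid packing of unit area, with $m$ marked contacts, which has these four matrices. It has a state at $\sigma_0$ in which exactly the marked contacts are critical. Every nearby stress, together with any small margins $w\ge0$, is attained by a nearby state.*

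The condition on $k_n$ only sets the unit of compliance. We first design a truss, then put all its bars under compression, and finally replace it by grains.

*Target energy.* Choose

$$N=\frac{T-Y}{\mu},\quad W_{tt}=I,\quad W_{nt}=\frac{I-M}{\mu},\quad W_{nn}=I+W_{nt}W_{nt}^T .$$

These give the required $Y$ and $M$. The symmetric matrix $W_*$ with these blocks is positive definite, since the Schur complement of $W_{tt}$ is $I$. Let $L_*$ consist of $N$ and $T$, and let $f_*\in\mathbb R^{2m}$ be the forces at the marked contacts. Define the positive definite form

$$S(\sigma,f_*)=\sigma\cdot C\sigma+(f_*-L_*\sigma)\cdot W_*^{-1}(f_*-L_*\sigma).\tag{6}$$

We call *energy* of a packing the least value of $f\cdot K^{-1}f$ over the forces, of any sign, that equilibrate $\sigma$ and have the prescribed $f_*$. If the energy is $S$, the minimum principle gives $df_*=L_*d\sigma-W_*(0,ds)$, and the elastic compliance is $C$. So we must realize Eq. (6).

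*The truss.* The membrane will be a triangle $X_1X_2X_3$ of unit area with

$$\sum_{i<j}(X_i-X_j)\otimes(X_i-X_j)\propto\sigma_0 .\tag{7}$$

The image of an equilateral triangle under $\sigma_0^{1/2}$ has this property. Choose three interior points $Z_j$ in general position, and join $X_i$ to $Z_j$ for $j\ne i$ by six *links*.

Place also $m$ small disjoint crosses inside the triangle. Each consists of two *port bars*, with unit directions $d_\pm\propto\hat n\pm2\mu\hat t$. Their compressions $F_\pm$ will represent a marked force through

$$F_+d_++F_-d_-=f_n\hat n+f_t\hat t .\tag{8}$$

The points $Z_j$ and the $4m$ ends of the port bars are the *terminals*.

The pair $(\sigma,f_*)$ determines the port forces and, by equilibrium at the corners, the link forces. These bars exert on the terminals a system of forces $J(\sigma,f_*)$, which is balanced in force and torque. The linear map $J$ is injective. Indeed, if $J=0$ the port forces vanish, and so do the forces in the two non-parallel links at each $Z_j$. Hence $\sigma=0$.

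The energy of a truss is defined as for a packing, using the sum of compliance times squared force over the bars. We take the links and ports so stiff that their contribution $S_0$ leaves $S-S_0$ positive definite.

We now use Theorem 1 of Guevara Vasquez, Milton and Onofrei [15]:

> For any terminals in the plane, every symmetric positive semidefinite matrix whose columns are balanced systems of forces is the displacement-to-force matrix of a planar spring network. Its internal nodes can be chosen in an arbitrarily small neighborhood of the convex hull of the terminals.

Let $S'$ range over a small closed ball $\mathcal B$ of quadratic forms centered at $S$. Since $J$ is injective, $S'-S_0$ defines a positive definite form on the range of $J$. Extend it to all balanced systems by adding a fixed positive definite form on a complement. The inverse of this form, extended by zero on the rigid motions, is a matrix $\mathcal K(S')$ to which the theorem applies.

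Enclose $\mathcal K(S)$ in the interior of a simplex of such matrices, and realize each vertex by a network. Superpose these networks, multiplying their stiffnesses by the barycentric coordinates of $\mathcal K(S')$. Bars may overlap at this stage.

After shrinking $\mathcal B$, we have a truss of fixed geometry inside the triangle. Its stiffnesses are positive and continuous in $S'$, and its energy is $S'$.

*Regularization.* Split each bar of the superposed networks at its midpoint, so that no two bars have the same ends. This leaves the energy unchanged. Add three *auxiliary nodes* with barycentric coordinates $(\frac12,\frac14,\frac14)$ and its permutations. Then make three small modifications.

(i) Join every interior node to each corner by a soft brace, unless a link is already there. Soft bracing is also used in [15]. As the braces become softer the energy increases to $S'$, because the forces they carry tend to zero. By Dini's theorem the convergence is uniform on $\mathcal B$.

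The braced truss is rigid even without its port bars. It carries every balanced load on the corners, so in a mechanism the corners move rigidly. Each interior node is then fixed by its three bars to the corners.

(ii) Move the interior nodes slightly, so that no three nodes are collinear and no three bars meet outside a node. Since the truss without ports is rigid, the energy changes continuously.

(iii) Add the energy $f_*\cdot K^{-1}f_*$ of the marked contacts, which is small for large $k_n$.

The resulting energy $\Phi(S')$ is continuous in $S'$. We can make $|\Phi(S')-S'|$ smaller than the radius of $\mathcal B$ throughout $\mathcal B$. The map $S'\mapsto S+S'-\Phi(S')$ then sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, and there $\Phi(S')=S$ exactly. We keep this truss.

*Compression of all bars.* Prescribe the force $\hat n+\mu\hat t$ at each cross. By Eq. (8), both port bars are compressed. Give a unit compression to every other bar that does not end at a corner.

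At an interior node the directions to the corners positively span the plane. The node can therefore be balanced by strictly positive compressions in those three bars. The loads left on the corners are balanced, so they equal $B\sigma'$ for some $\sigma'$.

Now take an interior node $V$ with barycentric coordinates $\beta_i$. The compressions $\beta_i|X_i-V|$ in its bars to the corners balance each other at $V$, and they carry the stress

$$\sum_i\beta_i(X_i-V)\otimes(X_i-V)=\sum_{i<j}\beta_i\beta_j(X_i-X_j)\otimes(X_i-X_j).$$

For the auxiliary nodes, the triples $\beta_i\beta_j$ are close to $(1,2,2)/16$ and its permutations. These are linearly independent, and their sum is proportional to $(1,1,1)$. By Eq. (7), $\sigma_0$ lies in the interior of the cone generated by the three auxiliary stresses.

For small $c>0$, the auxiliary nodes thus carry $\sigma_0-c\sigma'$ in compression. Adding $c$ times the previous forces gives an equilibrium at $\sigma_0$. In it every bar is strictly compressed and every marked force satisfies $f_t=\mu f_n>0$. Since the truss without ports is rigid, every nearby $(\sigma,f_*)$ has a nearby equilibrium.

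*Crossings.* Following [17], we insert a node at each crossing and share the compliance of each bar among its pieces. Equilibrium makes the forces in collinear pieces equal. The equilibria, the energy and the rigidity are thus unchanged.

At the center of each cross we split the node in two. The upper node keeps the pieces pointing along $d_\pm$, and the lower node keeps the opposite ones. By Eq. (8), the force transmitted between the two nodes is the marked force.

*Node grains.* Replace each node by a convex polygon circumscribed about a small circle centered at the node, with an edge perpendicular to each incident piece.

At a corner, or at an upper node, intersect this polygon with a sector that has its apex at the node. The sector contains the incident directions in its interior. Apart from its apex, it lies strictly inside the triangle or the upper half-plane, respectively. At a lower node, intersect the polygon with the lower half-plane.

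Each cross now contains a vertex-edge contact with normal $\hat n$. These are the marked contacts. They act exactly at the node points, and so do the membrane loads.

*Columns.* Replace each piece by a column of grains of small half-width $\rho$. Take coordinates across and along its axis, and fix $\alpha$ with $0<\tan\alpha<\mu$. Consecutive grains are connected by the following *joint*, with $0<b_1,b_2<\rho$:

- The first grain has a flat end containing the segment from $(-\rho,0)$ to $(\rho,0)$.
- The second has an oblique end from $(-b_1,0)$ to $(\rho,(\rho+b_1)\tan\alpha)$. It touches the first at $(-b_1,0)$.
- A slender rhombus in the wedge between them touches both, at $(b_2,0)$ and $(b_2,(b_1+b_2)\tan\alpha)$.

The joint is rigid and statically determinate. Under an axial force $F$, the direct contact carries $vF$ and the rhombus carries $(1-v)F$, where $v=b_2/(b_1+b_2)$. All three contact forces are parallel to the axis. Two are normal to their contacts, and the third makes the angle $\alpha$ with its normal. Hence no contact is critical as long as $F>0$.

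The compliance of the joint is $\gamma(v)/k_n$, with

$$\gamma(v)=v^2+(1-v)^2\Big(1+\cos^2\alpha+\frac{k_n}{k_t}\sin^2\alpha\Big).$$

An end of a column is either *pinned* or *clamped*. At a pinned end, a vertex on the axis touches the edge of the node grain, which adds the compliance $1/k_n$. At a clamped end, that edge serves as the flat end of a joint. Apart from the rhombi, each grain of the column is the convex hull of its two ends.

The range of $\gamma$ contains an interval of positive length, and the integer multiples of this interval cover a half-line. By choosing $v$ and the number of joints, we obtain every compliance above a constant times $1/k_n$. For large $k_n$, each piece is therefore reproduced exactly. For small node grains and smaller $\rho$, no unwanted contacts occur.

It remains to lock the rotations of the node grains. Choose a spanning tree of the pieces, and a root piece in it. Clamp the root at both ends. Clamp every other node to the first piece on its way to the root. Pin all remaining ends.

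In any equilibrium, every column carries an axial force. This is clear for a column pinned at both ends. For the others we proceed from the leaves to the root. If all columns pinned to a node carry axial forces, their resultant passes through the node point. The node grain and its clamped column then form a body loaded at just two points of the axis. The equilibria of the packing are thus those of the truss, and its energy is $S$.

The packing is also rigid. If no spring deforms, the node points move as a mechanism of the truss, so we may take them at rest. Proceeding from the root, each tree column with its clamped node grains has two fixed points and is at rest. The same then holds for the other columns. This proves Result 1.

## IV. INCREMENTAL RELATIONS

Consider a state of any packing, and mark its critical contacts. For a stress increment $x$, Eq. (5) shows that the slips $\lambda$ solve the complementarity problem [11,12]

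$$\lambda\ge0,\qquad M\lambda-Yx\ge0,\qquad\lambda\cdot(M\lambda-Yx)=0.\tag{9}$$

We say that the state has an *incremental law* if, for every $x$, Eq. (9) has solutions and they all give the same plastic strain $P(x)=T^T\lambda/A$. A map is called *piecewise linear* if it is continuous and linear on each of finitely many polyhedral cones covering $\mathbb R^3$.

**Result 2.** *(a) The relation $d\epsilon=C\,d\sigma+P(d\sigma)$ is the incremental law of a state at $\sigma_0$, for some rigid packing and some $k_n$, if and only if $C$ is symmetric positive definite and $P$ is piecewise linear.*

*(b) Suppose in addition that $P$ is linear near a direction $e\neq0$. The state can then be reached by straight monotonic loading along $e$, from a state without critical contacts. On a final stretch of this path all critical contacts slide, and the same law holds at every point. The evolution is unique.*

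*Necessity.* We already know that $C$ is positive definite. For each set of contacts allowed to slide, the pairs $(x,\lambda)$ solving Eq. (9) form a polyhedral cone. The graph of $P$ is a finite union of linear images of these cones. Since $P$ is single valued, each image is the graph of a linear map on a polyhedral cone. These closed cones cover $\mathbb R^3$, so $P$ is also continuous.

*Triangular couplings.* For the converse we use Result 1 with $M=I-\Gamma$, where $\Gamma$ is strictly lower triangular. Equation (9) then has the unique solution

$$\lambda_i=\Big\langle Y_i\cdot x+\sum_{j<i}\Gamma_{ij}\lambda_j\Big\rangle .\tag{10}$$

The evolution along a continuous path $\sigma(0)+x(t)$, with initial margins $w^0$, is also explicit. Define

$$R[z](t)=\max_{\tau\le t}\langle z(\tau)\rangle .$$

Skorokhod's lemma [18] states the following for continuous $z$ with $z(0)\le0$. The function $s=R[z]$ is the only continuous nondecreasing function that starts at zero, satisfies $s\ge z$, and grows only when $s=z$. Applying it to Eq. (5), one contact after another, gives

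$$s_i=R\Big[Y_i\cdot x+\sum_{j<i}\Gamma_{ij}s_j-w_i^0\Big].\tag{11}$$

This holds until a contact opens or reaches some other Coulomb limit. Multiplying $x$ and $w^0$ by $a$ multiplies the slips by $a$. For bounded paths and small $a$, all forces stay close to those of the state in Result 1, so neither event occurs. Equation (11) is then the unique continuous evolution of the packing.

*Sufficiency.* Representations of piecewise linear functions in the form (10) are known [19]. For part (b) we need one in which every $\lambda_i(e)$ is positive. Since any $P$ is linear near some direction, this will also prove part (a). It suffices to write each component of $P$ as a linear combination of such variables, because the coefficients can be placed in $T$.

Consider first a linear form $y$ with $y(e)>0$. The variables $\lambda'=\langle y\rangle$ and $\lambda''=\langle2\lambda'-y\rangle=|y|$ are positive at $e$, and $y=2\lambda'-\lambda''$. Such forms span all linear forms, so every linear form is available.

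Take coordinates $(x_0,x_1,x_2)$ in which $e=(1,0,0)$. After subtracting a linear form, a component $g$ of $P$ vanishes on a cone

$$U=\{|x_1|+|x_2|\le\kappa x_0\},\qquad\kappa>0 .$$

Let the planes $n_j\cdot x=0$ contain all the walls between the linear pieces of $g$. For large $c$, both $g_2=c\sum_j|n_j\cdot x|$ and $g_1=g+g_2$ are convex.

Subtract from both a linear form supporting $g_2$ at $e$. Then $g_2\ge0=g_2(e)$. The same holds for $g_1$, since it is convex and equals $g_2$ near $e$. Next add $|x_1|+|x_2|$ to both, and put $y_0=\kappa x_0$. Outside $U$ we have $y_0<g_1$ and $y_0<g_2$, while $g_1=g_2$ inside $U$. Therefore

$$g=\max(y_0,g_1)-\max(y_0,g_2).$$

Each term has the form $\max(y_0,y_1,\dots,y_n)$, with linear forms satisfying $y_j(e)\le0<y_0(e)$ for $j\ge1$. Define

$$\lambda_0=0,\qquad\lambda_j=\langle\lambda_{j-1}+y_{j-1}-y_j\rangle .$$

By induction, $y_j+\lambda_j=\max(y_0,\dots,y_j)$. In particular $\lambda_j(e)>0$ for $j\ge1$, and the maximum equals $y_n+\lambda_n$. This is the required representation, and Result 1 turns it into a packing.

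To obtain the loading path, put $w_i^0=1$ and $x=te$ in Eq. (11). Suppose that each $s_j$ with $j<i$ has finitely many linear pieces and final slope $\lambda_j(e)$. The argument of $R$ for contact $i$ then has final slope $\lambda_i(e)>0$, and eventually exceeds all its earlier values. From then on, contact $i$ slides at this rate.

All marked contacts therefore slide after some time. Choose a later time $t_1$ and a small $a$, and start at $\sigma_0-at_1e$ with margins $a$. The path ends at $\sigma_0$ and has the stated properties. This proves Result 2.

We now compare this result with the observations of [7].

*Elastic response.* The Young modulus, the Poisson ratio and the anisotropy parameter are restricted only by the positivity of $C$. They are independent of the plastic response.

*Flow rule.* One critical contact realizes Eq. (1) with any $\phi$, $\psi$ and $h>0$. Thus no value of $\mu>0$ bounds the angle between the yield and flow directions.

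Equation (1) is forced in one situation, familiar from multi-mechanism plasticity [2,20]. The increments that need no slip form the cone $\{x:Yx\le0\}$. If this cone is a half-space $\phi\cdot x\le0$, every row of $Y$ is a nonnegative multiple of $\phi$. Equation (9) then depends only on $\phi\cdot x$, and any incremental law has the form (1).

In general, no number of independent mechanisms is enough. For a sum of terms of the form (1), the odd part $P(x)-P(-x)$ is linear. This property survives limits, and it is shared by every law made of a linear term and an even term. However, two contacts with $\lambda_1=\langle dp\rangle$ and $\lambda_2=\langle dq-\lambda_1\rangle$ realize

$$P=\max(0,dp,dq)\,\psi .$$

The odd part of this map equals $\psi$ at each of $(dp,dq)=(1,0)$, $(0,1)$ and $(1,1)$, so it is not linear.

*Elastic regime.* Take four linear forms $y_i$ that positively span the dual of $\mathbb R^3$, with $y_1(e)>0$. Set

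$$\lambda_1=\langle y_1\rangle,\qquad\lambda_i=\langle y_i+c\lambda_1\rangle\quad(i=2,3,4).$$

For large $c$, all four contacts slide under $e$, so the loading argument above applies. The cone $\{Yx\le0\}$ is $\{0\}$. On the final stretch of the path, every stress increment, including reversal of the load, causes slip at first order. The elastic regime is exactly one point.

Four is the least possible number of critical contacts, since three closed half-spaces through the origin always share a ray. The interaction is also essential. If $M$ is diagonal and positive, sliding under $e$ implies $Ye>0$, and unloading is elastic.

*Large samples.* Suppose that $x\mapsto Cx+P(x)$ is strictly monotone. The law is then also that of arbitrarily large periodic samples. To see this, tile a large triangle with translates and half-turns of the truss, and pass the membrane through the boundary corners. Convert the whole truss into grains as before.

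Each cell $l$ is loaded only at its corners, so it carries a stress increment $x_l$ and has the strain $Cx_l+P(x_l)$. The uniform choice $x_l=x$ is a solution. For any other solution, virtual work gives

$$\sum_l(x_l-x)\cdot\big[C(x_l-x)+P(x_l)-P(x)\big]=0,$$

and strict monotonicity implies $x_l=x$.

## V. DEPENDENCE ON THE LOAD HISTORY

Load-unload-reload tests involve more than the incremental law of one state. Let $\mathcal P$ be a family of Lipschitz paths $x:[0,1]\to\mathbb R^3$ that start at zero and have length at most one. We assume that it contains the stopped paths $x^t(\tau)=x(\min(t,\tau))$ of its members.

The Fréchet distance $d(x,y)$ is the infimum of the uniform distance between two paths over their nondecreasing reparametrizations. A *continuous rate-independent law* is a map $G:\mathcal P\to\mathbb R^3$ with $G(0)=0$ and

$$|G(x)-G(y)|\le\omega(d(x,y)),$$

where $\omega$ is nondecreasing and tends to zero at zero. It assigns the plastic strain $G(x^t)$ to time $t$.

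**Result 3.** *Let $G$ be such a law, let $C$ be symmetric positive definite, and let $\eta>0$. There are a rigid packing, a state at $\sigma_0$ without critical contacts, and an amplitude $a>0$ with the following property. For every $x\in\mathcal P$ the response to $\sigma_0+ax(t)$ is unique, and*

$$\big|\epsilon(t)/a-Cx(t)-G(x^t)\big|\le\eta\qquad(0\le t\le1).\tag{12}$$

By Result 1, it is enough to approximate $G(x^t)$ by a linear combination of slips of the form (11). We let the contacts record the path and then evaluate $G$ on the record. Finite encodings of histories are studied in [21], and neural approximations of path functionals in [22]. Here the only non-linear operation available is $R$. Fix a small $\delta>0$.

*Following the stress.* Let $z_0$ be one component of $x$, and define

$$s_j=R[z_{j-1}-\delta],\qquad z_j=s_j-z_{j-1},\qquad j=1,\dots,n.$$

Then $z_j\ge-\delta$ for $j\ge1$. At almost every time, either $\dot s_j=0$ or $\dot s_j=\dot z_{j-1}\ge0$. Hence

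$$\dot s_j+|\dot z_j|=|\dot z_{j-1}|.\tag{13}$$

Let $t_j=\inf\{t:z_j(t)>\delta\}$. For $j\ge2$, up to time $t_{j-1}$ we have $s_j=0$ and $z_j=-z_{j-1}\le\delta$. If $t_j$ is finite, $z_j$ must therefore rise from $-\delta$ to $\delta$ between $t_{j-1}$ and $t_j$. By Eq. (13), this uses at least $2\delta$ of the length of $x$.

For $n>1+1/(2\delta)$ we conclude that $|z_n|\le\delta$ at all times. Thus $s_1-s_2+\dots\pm s_n$ differs from $z_0$ by at most $\delta$.

Doing this for the three components gives $3n$ slips, and a linear combination $\hat x$ of them with $|\hat x-x|\le2\delta$. Their sum $\theta$ is a nondecreasing clock. It satisfies $\theta\le3$ by Eq. (13), and

$$|\hat x(t)-\hat x(t')|\le|\theta(t)-\theta(t')|.$$

*Recording the path.* For $k=0,\dots,k_*$, with $k_*\delta>3$, add a contact with slip

$$c_k=R[\theta-k\delta]=\langle\theta-k\delta\rangle .$$

Let $\tau_k$ be the first time at which $\theta=k\delta$, or infinity if there is none. For each of the $3n$ slips $s$, add a contact with slip $R[s-c_k]$. Before $\tau_k$ its argument is $s$. Afterwards the argument is nonincreasing, because $\dot s\le\dot\theta$. Hence

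$$R[s-c_k](t)=s(\min(t,\tau_k)).$$

Collect these recorded values in a vector $\zeta(t)$. Its components are nondecreasing and lie in $[0,1]$. It determines linearly the points $\hat x(\min(t,\tau_k))$.

Between consecutive recording times, $\hat x$ stays within $\delta$ of both ends of the corresponding segment. The polygon through the recorded points is therefore within Fréchet distance $3\delta$ of $x^t$. It follows that there is $\beta>0$ such that two stopped paths whose records differ by less than $\beta$ are within distance $7\delta$.

*Evaluating the law.* The closure of the set of records is compact. Cover it by finitely many open balls of radius $\beta$, centered at the records of paths $x_l\in\mathcal P$. Take a subordinate continuous partition of unity $\chi_l$. The function $Q=\sum_l\chi_lG(x_l)$ satisfies

$$|Q(\zeta(t))-G(x^t)|\le\omega(7\delta).$$

We finish with the usual ridge-function argument [23], restricted to nonnegative weights. The functions $\exp(v\cdot\zeta)$ with $v\ge0$ span an algebra that contains the constants and separates points. By the Stone–Weierstrass theorem, their combinations approximate $Q$.

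Each exponential is in turn approximated by piecewise linear interpolation in $v\cdot\zeta\ge0$. So $Q$ is within $\delta$ of a function

$$Q_0+\sum_iT_i\langle v_i\cdot\zeta-b_i\rangle,\qquad v_i\ge0,\quad b_i\ge0.$$

Evaluating at $t=0$ gives $|Q_0|\le\delta+\omega(7\delta)$, and we drop this constant.

Since $v_i\cdot\zeta$ is nondecreasing in time, each bracket equals $R[v_i\cdot\zeta-b_i]$. It is thus the slip of one more contact. We give these last contacts the rows $T_i$, and all earlier contacts the row zero. The error is at most $2\delta+2\omega(7\delta)$, which is below $\eta$ for small $\delta$.

All the slips have the form (11) with $w_i^0\ge0$. Since $R$ does not increase uniform distances, we can make every $w_i^0$ strictly positive at an arbitrarily small cost. Result 1 provides the packing. The slips are bounded uniformly on $\mathcal P$, so one small amplitude $a$ serves for all paths. This proves Result 3.

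In particular, $\mathcal P$ may be the family of load-unload-reload paths of [7]. Any continuous set of reload curves is then reproduced to any accuracy, whether the onset of yielding is sharp, gradual, or sharp in selected directions only. There is no conflict with thermodynamics. Every slip dissipates $\mu f_n\,ds\ge0$, and on these short paths the confined packing can draw on its stored elastic energy.

## VI. CONCLUDING REMARKS

The incremental laws of rigid polygonal packings have been characterized exactly. The elastic part is any positive definite compliance, and the plastic part is any piecewise linear map. The relation measured in [7] belongs to this class. The class also contains laws that no set of independent mechanisms can approximate, and states reached by monotonic loading that have no elastic direction at all. For small stress paths of bounded length, the responses of packings are dense among the continuous rate-independent laws.

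The scope is that of the model: quasi-static evolution, fixed geometry and vertex-edge contacts. We have not examined stability with inertia. The amplitude in Result 3 depends on the law and on the accuracy. Our samples are porous and contain grains of very different sizes, and we make no claim about the statistics of Voronoi samples.

It follows that the approximate validity of a simple flow rule in simulated soils cannot be derived from elasticity, Coulomb friction and equilibrium alone. It must come from further properties of the samples, such as their grain shapes and preparation. A natural next step is to find which restrictions on the matrices $T$, $Y$ and $M$ hold with high probability in random packings.
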